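\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\title[Lower bounds for the dualizing sheaf]{On lower bounds for the self-intersection of the dualizing sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We sharpen Wilms' bound $\hat\omega^2\ge\frac{g-1}{2g+1}\varphi(X)$ for curves over number fields in every genus by adding a local energy to $\varphi$ at each place. The new inequality is an equality for hyperelliptic curves. Explicit estimates for the energies yield the coefficient conjectured by Zhang at all places where the Jacobian has good reduction. By a second method, which iterates a construction of small cycles on the Jacobian, we raise the constant in genus $3$ from $1/3$ to $8/23$.
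\end{abstract}
\maketitle

\section{Introduction}
In \cite{Wil22} Wilms computed the arithmetic intersection numbers of tautological line bundles on self-products of a curve. Together with the arithmetic Hodge index theorem, this gave a lower bound for the self-intersection of the dualizing sheaf. The aim of this paper is to improve that bound, by arguments that do not need the genus to be large or the curve to be general.

Let $X$ be a smooth projective geometrically connected curve of genus $g\ge2$ with semistable reduction over a number field $K$ of degree $d_K$. We write $\hat\omega^2$ for the self-intersection of its admissible dualizing sheaf and
$$\varphi(X)=\sum_{v\in M(K)_0}\varphi(X_v)\log N(v)+\sum_{\sigma\colon K\to\mathbb C}\varphi(X_\sigma)$$
for the invariant of Zhang \cite[Theorem 1.3.1]{Zha10}. Zhang showed that the height of the canonical Gross--Schoen cycle equals $\frac{2g+1}{2g-2}\hat\omega^2-\varphi(X)$. He conjectured
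\begin{equation}\label{zhang}
\hat\omega^2\ge\frac{2g-2}{2g+1}\varphi(X)
\end{equation}
and proved equality for hyperelliptic curves. After a first bound by de Jong \cite{dJo18}, Wilms \cite[Theorem 1.2]{Wil22} obtained
\begin{equation}\label{wilms}
\hat\omega^2\ge\frac{g-1}{2g+1}\varphi(X),
\end{equation}
and the constants $1/3$ for $g=3$ and $38/109$ for $g=4$. The explicit results of Yu--Yuan--Zhou \cite{YYZ26} and Wilms \cite{Wil26} rest on (\ref{wilms}). Gao and Zhang \cite{GZ24} proved (\ref{zhang}) for curves of large height in a dense open subset of the moduli space.

For hyperelliptic curves, (\ref{wilms}) loses a factor $2$. We show that this loss is local. In Section \ref{secenergy} we attach to each place $v$ a number $\psi(X_v)\ge0$, the Dirichlet energy of an explicit measure on $X_v^2$. Let $\psi(X)$ be the sum of these numbers, weighted as in $\varphi(X)$.

\begin{Thm}\label{thmenergy}
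For every $X$ of genus $g\ge2$ we have
$$\hat\omega^2\ge\frac{g-1}{2g+1}\bigl(\varphi(X)+\psi(X)\bigr).$$
If $X$ is hyperelliptic, then $\psi(X_v)=\varphi(X_v)$ for all $v$ and equality holds.
\end{Thm}

The new terms can be estimated for all curves. Let $\delta_0(X_v)$ be the number of non-separating nodes in the reduction of the minimal regular model at $v$.

\begin{Thm}\label{thmexplicit}
For every $X$ of genus $g\ge2$ we have
$$\hat\omega^2\ge\frac{g-1}{2g+1}\left(\varphi(X)+\sum_{v}\frac{2\varphi(X_v)^2\log N(v)}{2\varphi(X_v)+\delta_0(X_v)}+\frac{(g^2-3g+3)^2}{12(g-1)^3}\,d_K\right),$$
where $v$ runs over the finite places of bad reduction.
\end{Thm}

If the Jacobian has good reduction at $v$, then $\delta_0(X_v)=0$. In that case $\varphi(X_v)$ has the same coefficient as in (\ref{zhang}), which is twice the one in (\ref{wilms}). We also get two bounds that involve no reduction data.

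\begin{Cor}\label{cor}
For every $X$ of genus $g\ge2$ we have
\begin{enumerate}
\item[(a)] $\displaystyle\frac{\hat\omega^2}{d_K}>\frac{g(g+2)}{2g+1}-\sum_{k=1}^g\frac1k+\frac{(g^2-3g+3)^2}{12(2g+1)(g-1)^2}$,
\item[(b)] $\displaystyle\hat\omega^2\ge\bigl(1+10^{-11}g^{-7}\bigr)\frac{g-1}{2g+1}\varphi(X)$.
\end{enumerate}
\end{Cor}

Without its last term, (a) is the general bound of \cite{Wil26}. The gain in (b) is numerically negligible, and only shows that the constant in (\ref{wilms}) is never optimal. In genus $3$, the first open case of (\ref{zhang}), we obtain more by a global argument.

\begin{Thm}\label{thmthree}
If $g=3$, then $\hat\omega^2\ge\frac{8}{23}\varphi(X)$.
\end{Thm}

The proof does not use the Hodge index theorem. From an effective $1$-cycle on the Jacobian we construct a new one, using a small section on its square. If Theorem \ref{thmthree} failed, iterating this construction would give an effective cycle of negative height.

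We do not prove (\ref{zhang}), whose constant for $g=3$ is $4/7$. We also do not improve the constant $38/109$ for $g=4$.

\subsubsection*{Outline}
Section \ref{secadelic} recalls the required facts on adelic line bundles. In Section \ref{secenergy} we define the local energies and prove Theorem \ref{thmenergy}. We estimate them in Section \ref{secestimates}, which gives Theorem \ref{thmexplicit} and Corollary \ref{cor}. Section \ref{seccycles} treats intersection numbers on products of $1$-cycles. The last section contains the proof of Theorem \ref{thmthree}.

\subsubsection*{Terminology}
The set $M(K)$ consists of the finite places $M(K)_0$ and the complex embeddings of $K$. We put $n_v=\log N(v)$ for the former and $n_v=1$ for the latter. Line bundles have rational coefficients and are written additively.

Theorems \ref{thmexplicit} and \ref{thmthree} and Corollary \ref{cor} are invariant under finite extension of $K$. We therefore assume throughout, also in Theorem \ref{thmenergy}, that $K$ is totally imaginary, that $X$ has split reduction, and that there is a class $\alpha$ over $K$ with $(2g-2)\alpha=\omega$. We embed $X$ in its Jacobian $J$ by $x\mapsto x-\alpha$.

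\section{Adelic line bundles}\label{secadelic}
We refer to \cite{Zha95} and \cite[Sections 2--4]{Wil22} for integrable adelic line bundles and Deligne pairings. Let $Y$ be a projective variety of dimension $d$ and let $s$ be a non-zero section of $N_0$. The induction formula \cite{CT09} states
\begin{equation}\label{induction}
\langle \hat N_0,\dots,\hat N_d|Y\rangle=\langle \hat N_1,\dots,\hat N_d|\operatorname{div}s\rangle-\sum_v\int\log\|s\|_v\,c_1(\hat N_1)\cdots c_1(\hat N_d).
\end{equation}
We use the Hodge index theorem of Yuan--Zhang \cite[Theorem 3.2]{YZ17} for a smooth projective surface. It says that $\langle\hat L,\hat M^2\rangle\le0$ if $\hat L$ is nef, $L$ is big, $\hat M$ is integrable and $\langle L,M\rangle=0$.

Let $\hat\theta$ be the symmetric rigidified bundle of the principal polarization of $J$, with its canonical metric. It is nef \cite[Lemma 4.1]{Wil22}. We indicate pullbacks by inserting variables. On $J^2$ we put
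$$\hat\Theta=\hat\theta(x)+\hat\theta(y),\qquad \hat P=\hat P(x,y)=\hat\theta(x+y)-\hat\Theta,\qquad \hat L_\pm=\hat\theta(x\pm y)=\hat\Theta\pm\hat P .$$
The bundle $\hat P$ is biadditive and the $\hat L_\pm$ are nef.

Until the end of Section \ref{secestimates} we restrict these bundles to $X^2$. In the notation of \cite{Wil22} we then have $\hat\theta|_X=\frac12\hat\omega^\alpha$ and $\hat P=-\hat\Delta^\alpha$. In particular, the admissible diagonal bundle $\hat\Delta$ differs from $\hat\Theta/g-\hat P$ by a constant. By \cite[Proposition 5.1]{Wil22} we have $\langle\Theta^2\rangle=2g^2$, $\langle\Theta,P\rangle=0$, $\langle P^2\rangle=-2g$ and
\begin{equation}\label{numbers}
\langle\hat\Theta^3\rangle=6gH,\quad\langle\hat\Theta^2,\hat P\rangle=0,\quad\langle\hat\Theta,\hat P^2\rangle=-4H,\quad\langle\hat P^3\rangle=-T,
\end{equation}
where
\begin{equation}\label{HT}
H=\langle\hat\theta^2|X\rangle=\frac{g}{4(g-1)}\hat\omega^2,\qquad T=\frac{2g+1}{2g-2}\hat\omega^2-\varphi(X).
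\end{equation}

Fix a place $v$. Let $\mu=c_1(\hat\theta|_X)/g$ be the admissible measure, and let $G=-n_v^{-1}\log\|1_\Delta\|_v$ be the admissible Green function. Since $\hat P$ is flat on the fibres of both projections, we have the identities of measures
$$c_1(\hat\Theta)c_1(\hat P)=0,\qquad c_1(\hat\Theta)^2=2g^2\,\mu\otimes\mu .$$
Moreover $\int G\,\mu\otimes\mu=0$ and $\varphi(X_v)=-\int G\,c_1(\hat\Delta)^2$, see \cite{Zha10} and \cite[Section 1]{YYZ26}. It follows that
\begin{equation}\label{GP}
\int G\,c_1(\hat\Theta)^2=0,\qquad\int G\,c_1(\hat P)^2=-\varphi(X_v).
\end{equation}

\section{Local energies}\label{secenergy}
Wilms obtains (\ref{wilms}) by applying the Hodge index theorem to $\hat L_+$ and a multiple of
$$\hat M=\hat P+\hat\Theta/g .$$
We keep his bundles but vary the metric of $\hat M$, in the spirit of the variational principle of Szpiro--Ullmo--Zhang \cite{SUZ97}.

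Let $f$ be a continuous real function on the analytic space of $X^2$ at $v$. We write $\mathcal O(f)$ for the trivial bundle with $\|1\|_v=e^{-n_vf}$. We call $f$ a \emph{test function} if $\mathcal O(f)$ is integrable, for finite $v$, or if $f$ is smooth, for complex $v$. We set
$$\mathcal D_\pm(f)=-\int f\,c_1(\mathcal O(f))\,c_1(\hat L_\pm).$$
At a complex place this equals $\frac i\pi\int\partial f\wedge\bar\partial f\wedge c_1(\hat L_\pm)$, which is non-negative. Consider the signed measure
\begin{equation}\label{rho}
\rho=-c_1(\hat P)^2-\tfrac1gc_1(\hat\Theta)^2=-c_1(\hat L_+)c_1(\hat M)=-c_1(\hat L_-)c_1(\hat\Delta).
\end{equation}
It has total mass $0$, and $\int G\rho=\varphi(X_v)$ by (\ref{GP}).

\begin{Def}
We define $\psi(X_v)=\sup_f\left(2\int f\rho-\mathcal D_+(f)\right)$, where $f$ runs over the test functions at $v$. We put $\psi(X)=\sum_vn_v\psi(X_v)$.
\end{Def}

Taking $f=0$ shows $\psi(X_v)\ge0$. Taking rational multiples of a given $f$ shows
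\begin{equation}\label{scale}
\psi(X_v)\ge\frac1d\left(\int f\rho\right)^2\qquad\text{if }d>0\text{ and }\mathcal D_+(f)\le d.
\end{equation}

For finite $v$, let $\Gamma$ be the reduction graph and $\gamma$ the Green function of $\mu$ on $\Gamma$. We view $\gamma$ as a function on the analytic space by the retraction to the skeleton $\Gamma^2$. Put $c=\int_\Gamma\gamma(x,x)\mu(x)$.

\begin{Lem}\label{lemfinite}
Let $v$ be finite. Then $\gamma$ is a test function, and
$$\int\gamma\rho=\mathcal D_-(\gamma)=\varphi(X_v),\qquad\mathcal D_+(\gamma)=4gc-\varphi(X_v).$$
\end{Lem}
\begin{proof}
We recall the construction of $\hat\Delta$ in \cite[Section 3]{Zha10}. One has $G=\iota+\gamma$, where $\iota$ is the Green function defined by the closure of the diagonal in a regular semistable model of $X^2$. Hence $\mathcal O(\gamma)$ is integrable. The function $\iota$ vanishes on the skeleton. The metrics of $\hat\Theta$, $\hat\Delta$ and $\mathcal O(\gamma)$ come from that model and from functions on the skeleton, and their mixed measures are carried by the skeleton. So we may replace $G$ by $\gamma$ when we integrate against these measures. In particular $\int\gamma\rho=\varphi(X_v)$.

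We compute $\langle\hat L_\pm,\hat\Delta,\mathcal O(\gamma)\rangle$ twice by (\ref{induction}), with the section $1$ of $\mathcal O(\gamma)$ and with the section $1_\Delta$. This gives
$$\int\gamma\,c_1(\hat L_\pm)c_1(\hat\Delta)=\int_\Delta\gamma\,c_1(\hat L_\pm|_\Delta)-\mathcal D_\pm(\gamma).$$
The left side is $\pm\varphi(X_v)$ by (\ref{GP}). Finally, $\hat L_+|_\Delta=4\hat\theta$ and $\hat L_-|_\Delta=0$.
\end{proof}

\begin{Lem}\label{lemminus}
At every place we have $\sup_f\left(2\int f\rho-\mathcal D_-(f)\right)\ge\varphi(X_v)$.
\end{Lem}
\begin{proof}
For finite $v$ take $f=\gamma$. For complex $v$ choose a smooth function $\chi$ on $\mathbb R$ with $0\le\chi'\le1$, such that $\chi(s)=s$ for $s\le t$ and $\chi$ is constant for $s\ge t+1$. Then $f=\chi(G)$ is smooth. We have $\frac i\pi\partial\bar\partial G=c_1(\hat\Delta)-\delta_\Delta$, and $c_1(\hat L_-)$ restricts to zero on $\Delta$. Since $\chi'^2\le\chi'$, Stokes' theorem and (\ref{rho}) give
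$$\mathcal D_-(f)\le\frac i\pi\int\partial f\wedge\bar\partial G\wedge c_1(\hat L_-)=\int f\rho .$$
So the supremum is at least $\int f\rho$. This tends to $\int G\rho=\varphi(X_v)$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmenergy}]
We have $\langle L_+^2\rangle=2g(g-1)>0$ and $\langle L_+,M\rangle=0$. By (\ref{numbers}) and (\ref{HT}),
$$\langle\hat L_+,\hat M^2\rangle=-\left(4+\tfrac2g\right)H-T=-\frac{2g+1}{g-1}\hat\omega^2+\varphi(X).$$
Choose test functions $f_v$, almost all zero, such that those at conjugate embeddings correspond to each other. The Hodge index theorem for $\hat M-\sum_v\mathcal O(f_v)$ yields
$$0\ge\langle\hat L_+,\hat M^2\rangle+\sum_vn_v\left(2\int f_v\rho-\mathcal D_+(f_v)\right).$$
Taking the supremum proves the inequality.

Now let $X$ be hyperelliptic, and let $j$ be the automorphism of $X^2$ given by the involution on the second factor. The involution is induced by $[-1]$ up to a torsion translation. Hence $j^*\hat\Theta=\hat\Theta$ and $j^*\hat P=-\hat P$. So $\rho$ is $j$-invariant and $\mathcal D_+(f\circ j)=\mathcal D_-(f)$. Lemma \ref{lemminus} now gives $\psi(X_v)\ge\varphi(X_v)$ for all $v$.

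On the other hand, (\ref{zhang}) is an equality for $X$ by \cite[Corollary 1.3.3]{Zha10}. The inequality just proved then gives $\psi(X)\le\varphi(X)$. Thus equality holds at every place.
\end{proof}

\section{Proof of Theorem \ref{thmexplicit}}\label{secestimates}
The theorem follows from Theorem \ref{thmenergy} and the next two lemmas.

\begin{Lem}\label{lemgraph}
At a finite place of bad reduction we have
$$\psi(X_v)\ge\frac{2\varphi(X_v)^2}{2\varphi(X_v)+\delta_0(X_v)}.$$
\end{Lem}
\begin{proof}
Let $\delta$ be the total length of $\Gamma$ and $K_\Gamma$ its canonical divisor. Zhang's invariants are defined by
\begin{align*}
4\varphi(X_v)&=-\delta+\int\gamma(x,x)\bigl((10g+2)\mu-\delta_{K_\Gamma}\bigr),\\
\epsilon&=\int\gamma(x,x)\bigl((2g-2)\mu+\delta_{K_\Gamma}\bigr).
\end{align*}
Hence $12gc=4\varphi(X_v)+\delta+\epsilon$.

Let $r$ be the effective resistance and $\tau=\frac14\int_\Gamma(\partial_xr(x,y))^2dx$ the tau constant of $\Gamma$. The formulas for $\varphi$ and $\epsilon$ in \cite[Section 4]{Cin11} give $\delta+4\varphi(X_v)-2\epsilon=12\tau$; see also \cite{dJo18}. On a bridge we have $|\partial_xr|=1$, so $4\tau\ge\delta-\delta_0(X_v)$. Lemma \ref{lemfinite} now gives
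$$\mathcal D_+(\gamma)=\varphi(X_v)+\tfrac12\delta-2\tau\le\varphi(X_v)+\tfrac12\delta_0(X_v).$$
We conclude by (\ref{scale}).
\end{proof}

At a complex place $\sigma$ we use the projector onto the canonical curve, as Wilms does in his estimate for $\varphi$ in \cite{Wil26}. Let $\omega_1,\dots,\omega_g$ be an orthonormal basis of holomorphic $1$-forms. Let $\Pi(x)$ be the orthogonal projector of $\mathbb C^g$ onto the line $(\omega_1(x):\dots:\omega_g(x))$, and put $F=g\Pi-I$. Then $\int F\mu=0$. By \cite[Section 3]{Wil26} we have $c_1(\hat\Delta)^2=2\bigl(1-g^2\operatorname{tr}(\Pi(x)\Pi(y))\bigr)\mu\otimes\mu$, so that
\begin{equation}\label{rhoarch}
\rho=2g^2\left(\operatorname{tr}(\Pi(x)\Pi(y))-\tfrac1g\right)\mu\otimes\mu=2\operatorname{tr}(F(x)F(y))\,\mu\otimes\mu .
\end{equation}
Write $\mathcal E(u)=\frac i\pi\int_{X_\sigma}\partial u\wedge\bar\partial u$. A symmetric test function $f$ satisfies
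\begin{equation}\label{crude}
\mathcal D_+(f)\le\mathcal D_+(f)+\mathcal D_-(f)=4g\int\mathcal E(f(\cdot,y))\,\mu(y).
\end{equation}

\begin{Lem}
At a complex place we have $\psi(X_\sigma)\ge\dfrac{(g^2-3g+3)^2}{12(g-1)^3}$.
\end{Lem}
\begin{proof}
Take $f(x,y)=\operatorname{tr}(\Pi(x)\Pi(y))$. Then $\int f(x,y)\mu(y)=1/g$ for all $x$. The positive semidefinite operator $Q=\int\Pi\otimes\Pi\,\mu$ has trace $1$. Its rank is the dimension of the span of the quadratic differentials $\omega_j\omega_k$, so it is at most $3g-3$. Hence $\int f^2\mu\otimes\mu=\operatorname{tr}Q^2\ge1/(3g-3)$. By (\ref{rhoarch}),
$$\int f\rho\ge\frac{2g^2}{3g-3}-2=\frac{2(g^2-3g+3)}{3(g-1)}.$$

Let $\kappa$ be the pullback of the Fubini--Study form by the canonical map. It has mass $2g-2$. Fix $y$ and put $u=f(\cdot,y)$. In suitable unitary coordinates, $u$ is the pullback of $|z_1|^2/\|z\|^2$. Therefore
$$\tfrac i\pi\partial\bar\partial\log u=-2\kappa\quad\text{where }u\ne0,\qquad\tfrac i\pi\partial u\wedge\bar\partial u\le2u(1-u)\kappa .$$
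Multiplying the first relation by $u^2$ and integrating by parts gives $\mathcal E(u)=\int u^2\kappa$. The second relation then gives $3\mathcal E(u)\le2\int u\kappa$. We integrate over $y$ and use (\ref{crude}) to obtain $\mathcal D_+(f)\le\frac{16}{3}(g-1)$. Now apply (\ref{scale}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \cite[Theorem 1.1]{Wil26} we have
$$(g-1)\varphi(X_\sigma)>g(g+2)-(2g+1)\sum_{k=1}^g\frac1k .$$
At finite places, \cite[Theorem 2.11]{Cin11} implies $\varphi(X_v)\ge\frac{g-1}{2g(7g+5)}\delta_0(X_v)\ge0$. So (a) follows from Theorem \ref{thmexplicit}.

For (b) it suffices to show $\psi(X_v)\ge10^{-11}g^{-7}\varphi(X_v)$ for all $v$. At finite places this follows from Lemma \ref{lemgraph} and Cinkir's bound above.

At a complex place, let $\lambda_1$ be the first positive eigenvalue of $\mathcal E$ on $L^2(\mu)$, and put $V(x)=\int G(x,y)F(y)\mu(y)$. Choose an orthonormal basis of the traceless hermitian matrices in which the $g^2-1$ coordinates $V_a$ of $V$ are $\mathcal E$-orthogonal. With $e_a=\mathcal E(V_a)$ we have
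$$\int V_aF_b\,\mu=e_a\delta_{ab},\qquad\varphi(X_\sigma)=2\sum_ae_a,\qquad\int V_a^2\mu\le e_a/\lambda_1 .$$
For $f=\sum_aV_a(x)V_a(y)$, formulas (\ref{rhoarch}) and (\ref{crude}) give $\int f\rho=2\sum e_a^2$ and $\mathcal D_+(f)\le4g\lambda_1^{-1}\sum e_a^2$. Thus
$$\psi(X_\sigma)\ge\frac{\lambda_1}{g}\sum_ae_a^2\ge\frac{\lambda_1\varphi(X_\sigma)^2}{4g(g^2-1)}.$$
The kernel $G-\inf G$ is non-negative and has integral $-\inf G$ in each variable. Hence $1/\lambda_1\le-\inf G$.

Yu--Yuan--Zhou \cite[Section 1]{YYZ26} prove for distinct points $x_1,\dots,x_n$ that
$$\sum_{j<k}G(x_j,x_k)\ge-\left(4\cdot10^3g^{1/3}n\log n+1.32\cdot10^{10}g^{11/3}n\right)\varphi(X_\sigma).$$
The case $n=2$ gives $1/\lambda_1\le2.7\cdot10^{10}g^{11/3}\varphi(X_\sigma)$, and the claim follows.
\end{proof}

\section{Balanced cycles}\label{seccycles}
From now on we work over $\overline K$, and we divide arithmetic intersection numbers by the degree of a field of definition. Cycles on $J$ have rational coefficients. Intersection numbers and Deligne pairings along a $1$-cycle are defined by linearity from the normalizations of its components. For $1$-cycles $Z$ and $W$ we put
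$$H(Z)=\langle\hat\theta^2|Z\rangle,\qquad T(Z,W)=-\langle\hat P^3|Z\times W\rangle,\qquad T(Z)=T(Z,Z).$$
For $Z=X$ these are the numbers (\ref{HT}) divided by $d_K$. As $\hat\theta$ is nef, we have $H(Z)\ge0$ for effective $Z$.

\begin{Def}
An effective $1$-cycle $Z$ is called balanced of multiplicity $m>0$ if $\langle\theta|Z\rangle=gm$ and the Deligne pairings in the variable $z\in Z$ satisfy
\begin{equation}\label{balanced}
\langle P(a,z),P(b,z)\rangle_Z=-mP(a,b),\qquad\langle\theta(z),P(a,z)\rangle_Z=0
\end{equation}
in $\operatorname{Pic}(J^2)_{\mathbb Q}$ and $\operatorname{Pic}(J)_{\mathbb Q}$, respectively.
\end{Def}

The curve $X$ is balanced of multiplicity $1$. The first identity is the classical description of the Poincar\'e bundle of a Jacobian as a Deligne pairing. The second holds because $\theta|_X=g\alpha$, and the points of a divisor in the class $\alpha$ add up to $0$ in $J$.

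\begin{Lem}\label{lemmetric}
For a balanced cycle, the identities (\ref{balanced}) also hold with the canonical metrics.
\end{Lem}
\begin{proof}
In both cases the difference of the two sides is a metric on the trivial bundle. It is given by bounded functions $f_v$, and it is doubled by the substitution $a\mapsto2a$. So $f_v(2a,\cdot)=2f_v(a,\cdot)+\log|t|_v$ for some $t\in\overline K^\times\otimes\mathbb Q$. The bounded function $f_v+\log|t|_v$ is then doubled by the substitution, so it vanishes. Hence the difference is trivial as an adelic bundle.
\end{proof}

We can now compute on products of balanced cycles as in \cite[Section 5]{Wil22}. The projection formulas \cite[(3.2), (3.3)]{Wil22} eliminate a variable $z\in Z$ by the following rules.
\begin{enumerate}
\item[(i)] If no factor involves $z$, the product vanishes.
\item[(ii)] If exactly one factor involves $z$, it is replaced by its degree in $z$. This degree is $gm$ for $\hat\theta(z)$ and $0$ for $\hat P(\cdot,z)$.
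\item[(iii)] If exactly two factors involve $z$, they are replaced by their Deligne pairing.
\end{enumerate}
Note that $\hat P(a,a)=2\hat\theta(a)$. These rules and Lemma \ref{lemmetric} show the following. If $Z$ is balanced of multiplicity $1$, then (\ref{numbers}) and the three formulas preceding it hold on $Z\times Z$, with $H=H(Z)$ and $T=T(Z)$.

\begin{Lem}\label{lemmeasure}
Let $S$ be a smooth projective surface with a morphism $h\colon S\to J$, and let $W$ be a smooth projective curve mapping to $J$. Then the measure $c_1(\hat P(h,w))^3$ on $S\times W$ vanishes at every place.
\end{Lem}
\begin{proof}
For $n\ge1$ we have $n\hat P(h,w)=\hat N_1-\hat N_2$, where
$$\hat N_1=\hat\theta(h+nw),\qquad\hat N_2=\hat\theta(h)+n^2\hat\theta(w)$$
are nef. The bundle $2N_2-N_1=\theta(h-nw)$ is nef as well. So the total variation of $n^3c_1(\hat P(h,w))^3$ is at most $\langle(N_1+N_2)^3\rangle\le27\langle N_2^3\rangle$. This is $O(n^2)$, because $W$ is a curve. Let $n\to\infty$.
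\end{proof}

\section{Proof of Theorem \ref{thmthree}}
In this section $g=3$.

\begin{Pro}\label{prostep}
Let $Z$ be balanced of multiplicity $1$ and let $\varepsilon>0$. There is a balanced cycle $Z'$ of multiplicity $1$ with
$$T(Z')=\tfrac94T(Z),\qquad H(Z')\le\tfrac52H(Z)+\tfrac1{12}T(Z)+\varepsilon .$$
\end{Pro}
\begin{proof}
Write $Z=\sum_ka_kZ_k$ with $a_k>0$, and fix $\eta>0$. Let $S=S_{kl}$ be the product of the normalizations of $Z_k$ and $Z_l$. We first construct an effective $\mathbb Q$-divisor $C=C_{kl}$ on $S$ in the class $L_-$ with
\begin{equation}\label{small}
\langle\hat L_+^2|C\rangle\le\langle\hat L_+^2,\hat L_-|S\rangle-\tfrac13\langle\hat L_-^3|S\rangle+\eta .
\end{equation}
Since $P$ has degree $0$ on the fibres of both projections, we have $\langle\Theta,P|S\rangle=0$. Hence $\langle L_+^2|S\rangle$ and $\langle L_-^2|S\rangle$ have a common value $e$. This is why the components of $Z$ need not be balanced.

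If $e=0$, the image of $S$ under the difference map has dimension at most $1$, and so $\langle\hat L_-^3|S\rangle=0$. The positive measures $c_1(\hat L_+)^2$ have mass $0$. By (\ref{induction}), any effective $C$ in the semiample class $L_-$ satisfies (\ref{small}).

If $e>0$, that image is a surface $Y\subset J$. By the projection formula its N\'eron--Tate height is $h_Y=\langle\hat L_-^3|S\rangle/(3e)$. The arithmetic Hilbert--Samuel formula and Minkowski's theorem \cite[Section 1]{Zha95} give an integer $n>0$ and a non-zero $s\in H^0(Y,n\theta)$, defined over a number field $K'$, with
$$\frac1{d_{K'}}\sum_v\log\sup\|s\|_v\le-n\left(h_Y-\frac\eta e\right).$$
Let $C$ be $\frac1n$ times the divisor of the pullback of $s$ to $S$. The measures $c_1(\hat L_+)^2$ are positive of mass $e$, so (\ref{induction}) gives (\ref{small}).

Let $Z^*$ be the push-forward of $\sum_{k,l}a_ka_lC_{kl}$ under $(x,y)\mapsto x+y$. It is an effective $1$-cycle. By (\ref{numbers}) on $Z\times Z$,
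$$\langle\hat L_+^2,\hat L_-\rangle=22H(Z)+T(Z),\qquad\langle\hat L_-^3\rangle=6H(Z)+T(Z).$$
We sum (\ref{small}) over $k$ and $l$. For $\eta$ small enough we get
\begin{equation}\label{Hstar}
H(Z^*)\le20H(Z)+\tfrac23T(Z)+\varepsilon .
\end{equation}

Next we show that $Z^*$ is balanced of multiplicity $8$. Its degree is $\langle L_+,L_-\rangle=18+6=24$. On underlying line bundles, a pairing along $Z^*$ is a pairing along $Z\times Z$ with the extra factor $L_-=\theta(x)+\theta(y)-P(x,y)$. We expand
$$L_-\cdot\bigl(P(a,x)+P(a,y)\bigr)\cdot\bigl(P(b,x)+P(b,y)\bigr).$$
By rules (i) and (ii), only the terms
$$\theta(y)P(a,x)P(b,x),\qquad-P(x,y)P(a,x)P(b,y)$$
and their images under $x\leftrightarrow y$ survive. By rules (ii) and (iii), the two displayed terms give $-3P(a,b)$ and $-P(a,b)$. So the total is $-8P(a,b)$.

For the second identity in (\ref{balanced}), note that $L_-L_+=\Theta^2-P^2$. In $(\Theta^2-P^2)\cdot P(a,x)$ only the terms $2\theta(x)\theta(y)P(a,x)$ and $-P(x,y)^2P(a,x)$ survive. After eliminating $y$, both are multiples of $\langle\theta(x),P(a,x)\rangle_Z=0$. The same holds with $P(a,y)$ in place of $P(a,x)$.

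Finally, let $W$ be any $1$-cycle. By (\ref{induction}) and Lemma \ref{lemmeasure},
$$T(Z^*,W)=-\bigl\langle\hat L_-,(\hat P(x,w)+\hat P(y,w))^3\,\big|\,Z\times Z\times W\bigr\rangle .$$
By the three rules and Lemma \ref{lemmetric}, the only terms that contribute are
$$\hat\theta(y)\hat P(x,w)^3,\qquad-3\hat P(x,y)\hat P(y,w)\hat P(x,w)^2$$
and their images under $x\leftrightarrow y$. Each of these four terms contributes $3T(Z,W)$. So $T(Z^*,W)=12\,T(Z,W)$. Applying this twice gives $T(Z^*)=144\,T(Z)$. Together with (\ref{Hstar}), this shows that $Z'=\frac18Z^*$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmthree}]
Put $U(Z)=H(Z)+\frac13T(Z)$. In Proposition \ref{prostep} we have
$$U(Z')\le\tfrac52H(Z)+\left(\tfrac1{12}+\tfrac34\right)T(Z)+\varepsilon=\tfrac52U(Z)+\varepsilon .$$
Suppose that $U(X)<0$. We start from $Z^{(0)}=X$ and apply the proposition repeatedly, with $\varepsilon=\frac1{10}|U(Z^{(n)})|$ at the $n$-th step. This gives effective cycles $Z^{(n)}$ with
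$$U(Z^{(n)})\le\left(\tfrac{12}5\right)^nU(X),\qquad T(Z^{(n)})=\left(\tfrac94\right)^nT(X).$$
Since $\frac{12}5>\frac94$, the number $H(Z^{(n)})=U(Z^{(n)})-\frac13T(Z^{(n)})$ is negative for large $n$. This contradicts the nefness of $\hat\theta$.

Hence $3H(X)+T(X)\ge0$. By (\ref{HT}) this reads $\frac98\hat\omega^2+\frac74\hat\omega^2-\varphi(X)\ge0$, which is the assertion.
\end{proof}

\end{document}
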